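\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\ut}{{\rm e}}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\NV}{\mathcal N}
\newcommand{\LG}{\mathcal{LG}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wrz}{\mathbin{\rm wr}\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Epimorphisms of $\ell$-groups]{Epimorphisms of $\ell$-Groups Are Surjective: A Conrad Type Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lattice-ordered groups, epimorphisms, prime subgroups, normal-valued $\ell$-groups, pseudo-MV-algebras, Beth definability}
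\subjclass[2020]{Primary: 06F15; Secondary: 18A20, 08B25, 06D35, 03B47}

\begin{document}

\begin{abstract}
Epimorphisms of groups are surjective, whereas epimorphisms of Abelian lattice-ordered groups ($\ell$-groups) need not be. We prove that every epimorphism in the variety of all $\ell$-groups is surjective, and we decide the same question for every subvariety. Exactly two nontrivial varieties have surjective epimorphisms: the variety of all $\ell$-groups and the variety of normal-valued $\ell$-groups. The method is that of the Conrad Program. Its main step is a criterion, stated in terms of prime subgroups, for an $\ell$-subgroup to be the whole $\ell$-group. We also show that no nontrivial variety of $\ell$-groups has the strong epimorphism surjectivity property. As an application to algebras of logic, epimorphisms of pseudo-MV-algebras are surjective. Thus non-commutative {\L}ukasiewicz logic, unlike {\L}ukasiewicz logic itself, has the Beth definability property.
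\end{abstract}

\maketitle

\section{Introduction}\label{intro}

One of the basic questions about a variety of algebras is whether its epimorphisms\footnote{A homomorphism $f\colon A\to B$ between members of a variety $\V$ is an \emph{epimorphism} in $\V$ if any two homomorphisms from $B$ to a member of $\V$ that agree on $f(A)$ are equal.} are surjective; see \cite{Isb66} and the compendium \cite{KMPT83}. The answer is affirmative for groups and negative for rings and distributive lattices. The question also has a logical meaning. By \cite{BH06}, the variety that algebraizes a logic has surjective epimorphisms exactly when the logic has the infinite Beth property, that is, when implicit definitions can always be made explicit. This has prompted the study of epimorphisms of residuated lattices, for example in \cite{Mon06} and \cite{BMR17}.

For lattice-ordered groups ($\ell$-groups), the subject goes back to Pedersen \cite{Ped75}, who treated the Abelian case, and to Anderson and Conrad \cite{AC81}. Roots are unique in a representable $\ell$-group, so the inclusion of $\Z$ in $\mathbb Q$ is an epimorphism in every nontrivial variety of representable $\ell$-groups. In arbitrary $\ell$-groups roots are not unique, and this example disappears. The usual ways to a positive answer are closed as well. Strong amalgamation is not available, since Pierce \cite{Pie72} showed that even amalgamation fails. Campercholi's reduction \cite{Cam18} to finitely subdirectly irreducible algebras requires these to form a universal class, which is not the case for $\ell$-groups. To the best of our knowledge, it has remained open whether epimorphisms in the variety $\LG$ of all $\ell$-groups are surjective.

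We show that they are, and that the only other nontrivial variety of $\ell$-groups with this property is the variety $\NV$ of normal-valued $\ell$-groups. Our guide is the \emph{Conrad Program}, as presented by Botur, K\"uhr, Liu and Tsinakis \cite{BKLT16}: a question about an ordered algebra is first turned into a question about its convex subalgebras, and especially about the prime ones. Two classical themes developed in that article are essential here. The description of minimal primes by ultrafilters lets us pass from local to global information, and the failure of normality of a minimal prime tells us which algebras a variety must contain.

The article is organized as follows. Section~\ref{basic} fixes the terminology and lists the published results on which we rely. In Section~\ref{primes}, we compare the prime subgroups of an $\ell$-group $G$ with their traces on an $\ell$-subgroup $H$. Theorem~\ref{criterion} states that $H=G$ as soon as distinct primes have distinct traces and $G=PH$ for every prime $P$. Section~\ref{normal} supplies what is needed to apply this criterion inside $\NV$. Proposition~\ref{common} shows that two normal-valued $\ell$-permutation groups, obtained from actions that agree on a transitive $\ell$-subgroup, lie in a common normal-valued one.

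In Section~\ref{epis}, we prove that epimorphisms in $\LG$ and in $\NV$ are surjective (Theorem~\ref{positive}). Section~\ref{wreath} deals with all remaining nontrivial varieties. Each of them contains a finitely generated $\ell$-group with an endomorphism that is an epimorphism but is not onto. This completes the classification, which is Theorem~\ref{classification}.

Section~\ref{dominions} shows that the positive result cannot be strengthened to say that every $\ell$-subgroup is an equalizer (Theorem~\ref{nostrong}). In Section~\ref{logic}, the classification is transferred to pseudo-MV-algebras and to negative cones of $\ell$-groups. Section~\ref{remarks} mentions some questions that remain.

\section{Basic notions}\label{basic}

This section collects the facts about $\ell$-groups that will be needed. Those given without a reference can be found in \cite{AF88} or \cite{Dar95}.

We write $\ell$-groups multiplicatively, with identity $\ut$, and set $G^+=\{x\in G\colon x\geq\ut\}$, $|x|=x\jn x^{-1}$ and $x^t=t^{-1}xt$. Every $\ell$-group is torsion-free and has a distributive lattice reduct. A \emph{homomorphism} preserves both the group and the lattice operations. A subgroup closed under $x\mapsto x\jn\ut$ is an $\ell$-subgroup, and a group homomorphism preserving this operation is a homomorphism. The convex $\ell$-subgroup generated by an $\ell$-subgroup $A$ consists of those $x$ for which $|x|\leq a$ for some $a\in A^+$.

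Elements $x,y$ are \emph{orthogonal} if $|x|\mt|y|=\ut$. The elements orthogonal to a given one form a convex $\ell$-subgroup, its polar. Pairwise orthogonal $\ell$-subgroups generate their direct sum, ordered componentwise.

A convex $\ell$-subgroup $P$ of $G$ is \emph{prime} if $x\mt y=\ut$ implies $x\in P$ or $y\in P$. \emph{We count $G$ itself as a prime subgroup.} The order-automorphisms of a chain $\Omega$, acting on the right and ordered pointwise, form an $\ell$-group $\Aut(\Omega)$. A \emph{$G$-chain} is a chain $\Omega$ together with a homomorphism $G\to\Aut(\Omega)$, not necessarily injective. Thus $\omega(g\jn h)=\max\{\omega g,\omega h\}$ for $\omega\in\Omega$ and $g,h\in G$. The stabilizer of $\omega$ is denoted by $G_\omega$.

\begin{lemma}\label{standard}
Let $G$ be an $\ell$-group.
\begin{enumerate}
\item[\rm(1)] The stabilizer of a point of a $G$-chain is prime. Conversely, if $P$ is prime, then the set $G/P$ of right cosets is a transitive $G$-chain, in which $Px\leq Py$ iff $P(x\jn y)=Py$. In particular, $G^+\setminus P$ is closed under binary meets.
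\item[\rm(2)] The minimal prime subgroups of $G$ intersect in $\{\ut\}$.
\item[\rm(3)] If $F\subseteq G^+$ is closed under binary meets and intersects every prime subgroup, then $\ut\in F$.
\end{enumerate}
\end{lemma}

Part (1) underlies Holland's representation theorem \cite{Hol63}. Part (3) comes from the ultrafilter description of minimal primes: if $\ut\notin F$, then $F$ extends to a maximal proper filter of $G^+$, whose complement in $G^+$ is the positive cone of a minimal prime. See \cite[Section~4]{BKLT16} for the version for residuated lattices.

A \emph{value} of $g\neq\ut$ is a convex $\ell$-subgroup $V$ that is maximal among those omitting $g$. It has a unique cover $V^*$ in the lattice of convex $\ell$-subgroups, and $g\in V^*$. If $V$ is normal in $V^*$, then $V$ is the kernel of a homomorphism from $V^*$ to the additive $\ell$-group $\R$. An $\ell$-group is \emph{normal-valued} if all its values are normal in their covers.

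For an $\ell$-group $A$, the restricted wreath product $A\wrz$ is generated by $A$ and an element $z$ of infinite order. Its elements are uniquely of the form $dz^n$, where $n\in\Z$ and $d$ lies in the \emph{base} $\bigoplus_{j\in\Z}A^{z^j}$. It is an $\ell$-group in which $dz^n\geq\ut$ iff either $n>0$, or $n=0$ and $d\geq\ut$ componentwise. We put
\[
W_1=\Z\quad\text{and}\quad W_{n+1}=W_n\wrz .
\]

\begin{theorem}\label{known}
The class $\NV$ of normal-valued $\ell$-groups has the following properties.
\begin{enumerate}
\item[\rm(1)] {\rm(\cite{Wol68})} $G\in\NV$ iff $xy\leq y^2x^2$ for all $x,y\in G^+$. In particular, $\NV$ is a variety.
\item[\rm(2)] {\rm(\cite{Hol76})} Every variety of $\ell$-groups other than $\LG$ is contained in $\NV$.
\item[\rm(3)] {\rm(\cite{Mar74}, \cite{GHM80})} If the kernel and the image of a homomorphism with domain $G$ belong to $\NV$, then $G\in\NV$.
\item[\rm(4)] {\rm(\cite{GHM80})} The variety $\NV$ is generated by $\{W_n\colon n\geq 1\}$.\footnote{It makes no difference whether restricted or unrestricted wreath products are used. Both act on the lexicographically ordered set $\Z^n$. The image of a point under a term depends only on how the variables act on a finite set, and on a finite set every element of the unrestricted product agrees with an element of $W_n$.}
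\end{enumerate}
\end{theorem}

Let $\V$ be a variety and let $H$ be a subalgebra of $G\in\V$. The \emph{$\V$-dominion} of $H$ in $G$ \cite{Isb66} is the set of all $g\in G$ such that $\varphi(g)=\psi(g)$ whenever $K\in\V$ and $\varphi,\psi\colon G\to K$ are homomorphisms that agree on $H$. If the dominion is all of $G$, then $H$ is \emph{$\V$-epic} in $G$. A homomorphism is an epimorphism in $\V$ iff its image is $\V$-epic. We say that $\V$ has
\begin{itemize}
\item the \emph{epimorphism surjectivity (ES) property} if no $G\in\V$ has a proper $\V$-epic subalgebra;
\item the \emph{weak ES property} if no $G\in\V$ is generated by a proper $\V$-epic subalgebra together with finitely many elements; and
\item the \emph{strong ES property} if every subalgebra of every $G\in\V$ equals its $\V$-dominion in $G$.
\end{itemize}

\section{Traces of prime subgroups}\label{primes}

Throughout this section, $H$ is an $\ell$-subgroup of an $\ell$-group $G$. Our aim is to show that the prime subgroups of $G$ detect whether $H$ is proper. We consider a transitivity condition and a separation condition:
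\begin{itemize}
\item[(T)] $G=PH$ for every prime subgroup $P$ of $G$.
\item[(S)] If $P,Q$ are prime subgroups of $G$ and $P\cap H=Q\cap H$, then $P=Q$.
\end{itemize}
Condition (T) says that $H$ is transitive on each of the chains $G/P$.

We begin with two familiar facts about actions on chains. The first will be our source of new prime subgroups.

\begin{lemma}\label{cuts}
Let $X$ be a down-set of a $G$-chain $\Omega$. Then $G_X=\{g\in G\colon Xg=X\}$ is a prime subgroup of $G$.
\end{lemma}

\begin{proof}
The down-sets of $\Omega$ form a chain under inclusion, on which $G$ acts by order-automorphisms. For $g,h\in G$ we have $X(g\jn h)\subseteq Xg\cup Xh$, because $\omega(g\jn h)$ is $\omega g$ or $\omega h$. The reverse inclusion holds because $X(g\jn h)$ is a down-set. So the down-sets form a $G$-chain, and Lemma~\ref{standard}\,(1) applies.
\end{proof}

\begin{lemma}\label{blocks}
Let $\omega$ be a point of a transitive $G$-chain, and let $C$ be a convex $\ell$-subgroup of $G$ containing $G_\omega$. Then $\Delta=\omega C$ is convex. Moreover, $\Delta g=\Delta$ for $g\in C$, and $\Delta g\cap\Delta=\emptyset$ for $g\in G\setminus C$.
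\end{lemma}

\begin{proof}
Suppose that $\omega c\leq\omega g\leq\omega d$ with $c,d\in C$. Then $\omega g=\omega((g\jn c)\mt d)$, and $(g\jn c)\mt d\in C$ since it lies between $c\mt d$ and $d$. Hence $\Delta$ is convex. It is clearly invariant under $C$. Finally, if $\omega cg=\omega d$ with $c,d\in C$, then $cgd^{-1}\in G_\omega\subseteq C$, so $g\in C$.
\end{proof}

Condition (S) only asks that the trace map $P\mapsto P\cap H$ be injective. In the presence of (T), this map is an order-embedding:

\begin{lemma}\label{reflect}
Assume {\rm(T)} and {\rm(S)}. If $P,Q$ are prime subgroups of $G$ and $P\cap H\subseteq Q$, then $P\subseteq Q$.
\end{lemma}

\begin{proof}
Let $\omega$ be the point $P$ of $\Omega=G/P$, and set $C=Q\cap H$ and $\Delta=\omega C$. By (T), $\Omega$ is a transitive $H$-chain, and $H_\omega=P\cap H\subseteq C$. So Lemma~\ref{blocks} applies to $H$ and $C$. Let $X$ be the down-set generated by $\Delta$, and let $Y$ be the down-set of all points strictly below every point of $\Delta$. As $\Delta$ is convex, $\Delta=X\setminus Y$.

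We claim that $G_X\cap H=C=G_Y\cap H$. The elements of $C$ stabilize $\Delta$, and hence $X$ and $Y$. Let $h\in H\setminus C$. The convex sets $\Delta h$ and $\Delta$ are disjoint, so after replacing $h$ by $h^{-1}$ if necessary, $\Delta h$ lies entirely above $\Delta$. Then $\omega h\in Xh\setminus X$ and $\omega\in Yh\setminus Y$. This proves the claim.

By Lemma~\ref{cuts} and (S), it follows that $G_X=Q=G_Y$. Therefore every element of $Q$ stabilizes $\Delta$. Now let $p\in P$, and use (T) to write $p=qh$ with $q\in Q$ and $h\in H$. Then $\omega=\omega p\in\Delta qh=\Delta h$. Thus $\Delta h$ intersects $\Delta$, which gives $h\in C\subseteq Q$ and $p\in Q$.
\end{proof}

We can now approximate an element of $G$ by an element of $H$ at two primes simultaneously.

\begin{lemma}\label{twopoint}
Assume {\rm(T)} and {\rm(S)}. For every $g\in G$ and all prime subgroups $P,Q$ of $G$, there exists $h\in H$ such that $Ph=Pg$ and $Qh\geq Qg$.
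\end{lemma}

\begin{proof}
Write $g=ph_0$ with $p\in P$ and $h_0\in H$. Let $X$ be the down-set of $G/Q$ generated by $\{Qk\colon k\in P\cap H\}$. Then $P\cap H\subseteq G_X$, and so $P\subseteq G_X$ by Lemmas~\ref{cuts} and~\ref{reflect}. Since the point $Q$ belongs to $X$, so does $Qp$. That is, $Qp\leq Qk$ for some $k\in P\cap H$. The element $h=kh_0$ has the required properties.
\end{proof}

The main result of the section follows by patching, first with joins and then with meets. This pattern is borrowed from the lattice version of the Stone--Weierstrass theorem \cite{Sto48}, with Lemma~\ref{standard}\,(3) taking the place of compactness.

\begin{theorem}\label{criterion}
If an $\ell$-subgroup $H$ of an $\ell$-group $G$ satisfies {\rm(T)} and {\rm(S)}, then $H=G$.
\end{theorem}

\begin{proof}
Let $g\in G$. For a prime subgroup $P$, consider
\[
F_P=\{gh^{-1}\jn\ut\colon h\in H,\ Ph=Pg\}.
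\]
If $Ph=Pg=Pk$, then $P(h\jn k)=Pg$ and
\[
(gh^{-1}\jn\ut)\mt(gk^{-1}\jn\ut)=g(h\jn k)^{-1}\jn\ut .
\]
So $F_P$ is closed under binary meets. It intersects every prime subgroup $Q$ by Lemma~\ref{twopoint}, because $Qg\leq Qh$ implies $gh^{-1}\jn\ut\in Q$. Lemma~\ref{standard}\,(3) yields $\ut\in F_P$. In other words, there is $h_P\in H$ with $h_P\geq g$ and $Ph_P=Pg$.

Next consider $F=\{hg^{-1}\colon h\in H,\ h\geq g\}$. This subset of $G^+$ is closed under binary meets, and $h_Pg^{-1}\in F\cap P$ for every prime subgroup $P$. Hence $\ut\in F$, which means that $g\in H$.
\end{proof}

\section{Normal-valued $\ell$-groups}\label{normal}

To verify (S) for an epic $\ell$-subgroup, we will compare two actions of $G$ on one chain. In the variety $\NV$, this is permitted only if both actions take their values in a single normal-valued $\ell$-group. The present section constructs such an $\ell$-group.

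The first lemma is a form of the known fact that the primitive components of a transitive normal-valued $\ell$-permutation group are groups of real translations (see \cite{Rea75}, \cite{Gla81}).

\begin{lemma}\label{ruler}
Let $G\in\NV$, and let $\alpha,\beta$ be distinct points of a transitive $G$-chain $\Omega$. There exist a convex set $B\subseteq\Omega$ containing $\alpha$ and $\beta$, and an order-preserving map $\pi\colon B\to\R$ with $\pi(\alpha)\neq\pi(\beta)$, such that the following hold for all $g\in G$.
\begin{enumerate}
\item[\rm(1)] If $Bg\cap B\neq\emptyset$, then $Bg=B$, and $\pi(\gamma g)-\pi(\gamma)$ does not depend on $\gamma\in B$.
\item[\rm(2)] If $\gamma,\gamma g\in B$, then the convex hull of $\{\gamma g^n\colon n\in\Z\}$ equals $B$ iff $\pi(\gamma)\neq\pi(\gamma g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g_0$ with $\alpha g_0=\beta$, and a value $V$ of $g_0$ containing $G_\alpha$. Let $\tau\colon V^*\to\R$ be a homomorphism with kernel $V$. Put $B=\alpha V^*$ and $\pi(\alpha x)=\tau(x)$ for $x\in V^*$. The map $\pi$ is well defined since $G_\alpha\subseteq V$, and $\pi(\beta)=\tau(g_0)\neq 0=\pi(\alpha)$. If $\alpha x\leq\alpha y$ with $x,y\in V^*$, then $\alpha(x\jn y)=\alpha y$, whence $\tau(x)\leq\tau(x\jn y)=\tau(y)$. So $\pi$ preserves order.

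By Lemma~\ref{blocks}, $B$ is convex, and $Bg\cap B\neq\emptyset$ implies $g\in V^*$. In that case $Bg=B$ and $\pi(\gamma g)=\pi(\gamma)+\tau(g)$, which proves (1).

In the situation of (2), the convex hull is contained in $B$, and $\pi(\gamma g^n)=\pi(\gamma)+n\tau(g)$. If $\tau(g)\neq0$, these numbers are unbounded in both directions, so the hull is $B$. If $\tau(g)=0$, then $\pi$ is constant on the hull but not on $B$.
\end{proof}

By (2), $B$ is the convex hull of $\{\alpha g^n\colon n\in\Z\}$ for \emph{any} $g\in G$ with $\alpha g=\beta$. We denote it by $B(\alpha,\beta)$ and call it a \emph{principal block}. The nonempty fibres of $\pi$, which are convex, will be called the \emph{cells} of $B$. Again by (2), for distinct $\gamma,\delta\in B$,
\begin{equation}\label{cells}
\gamma\text{ and }\delta\text{ lie in different cells of }B\quad\text{iff}\quad B(\gamma,\delta)=B.
\end{equation}
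Thus the cells depend only on $B$. Conjugation shows that $B(\alpha g,\beta g)=B(\alpha,\beta)g$, so each $g\in G$ maps a principal block $B$ to a principal block, and the cells of $B$ to the cells of $Bg$. Most importantly, \emph{the principal blocks and their cells are determined by the action of any transitive subgroup of $G$.}

\begin{proposition}\label{common}
Let $G\in\NV$, and let $\varphi,\psi\colon G\to\Aut(\Omega)$ be homomorphisms that agree on an $\ell$-subgroup $H$. If $H$ acts transitively on $\Omega$, then $\varphi(G)\cup\psi(G)$ is contained in a normal-valued $\ell$-subgroup of $\Aut(\Omega)$.
\end{proposition}

\begin{proof}
By the preceding remarks, the two actions have the same principal blocks and the same cells. Say that $h\in H$ \emph{matches} $f\in\Aut(\Omega)$ on a principal block $B$ if $Cf=Ch$ for every cell $C$ of $B$. In that case $Bf=Bh$. Let $M$ be the set of all $f\in\Aut(\Omega)$ that are matched on each principal block by some element of $H$, which may depend on the block.

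We first check that $M$ contains both images. Let $g\in G$, let $B$ be a principal block, and pick $\alpha\in B$ and $h\in H$ with $\alpha h=\alpha\varphi(g)$. Then $\varphi(gh^{-1})$ fixes $\alpha$, so by Lemma~\ref{ruler}\,(1) it stabilizes every cell of $B$. Hence $h$ matches $\varphi(g)$ on $B$. The same argument applies to $\psi$.

Next we show that $M$ is an $\ell$-subgroup. Let $f,f'\in M$ and $B=B(\alpha,\beta)$, and let $h$ match $f$ on $B$. If $h'$ matches $f'$ on $Bh$, then $hh'$ matches $ff'$ on $B$. For the inverse, let $k$ match $f$ on $B'=B(\alpha f^{-1},\beta f^{-1})$. Then $\alpha$ and $\beta$ lie in different cells of $B'k$, so $B'k=B$ by \eqref{cells}. It follows that $k^{-1}$ matches $f^{-1}$ on $B$. For the join, let $C$ be a cell of $B$. The convex set $Cf=Ch$ is either a cell of $B$ or disjoint from $B$. Hence it equals $C$, or lies entirely below $C$, or lies entirely above $C$. In the first two cases $C(f\jn\ut)=C=C(h\jn\ut)$, and in the third $C(f\jn\ut)=Cf=Ch=C(h\jn\ut)$. So $h\jn\ut$ matches $f\jn\ut$ on $B$.

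It remains to verify the inequality of Theorem~\ref{known}\,(1) in $M$. Let $x,y\in M^+$ and $\alpha\in\Omega$, and put $\beta=\max\{\alpha x,\alpha y\}$. If $\beta=\alpha$, then $\alpha xy=\alpha=\alpha y^2x^2$. Otherwise, take $B$ and $\pi$ from Lemma~\ref{ruler}, applied to the action $\varphi$. The set $B$ contains $\alpha x$ and $\alpha y$. Applying Lemma~\ref{ruler}\,(1) to elements of $H$ that match $x$ and $y$ on $B$, we see that $Bx=B=By$ and that there are real numbers $r,s$ with
\[
\pi(\gamma x)=\pi(\gamma)+r\quad\text{and}\quad\pi(\gamma y)=\pi(\gamma)+s\qquad(\gamma\in B).
\]
Here $r,s\geq0$, and $r+s>0$ because $\pi(\beta)\neq\pi(\alpha)$. Thus $\pi(\alpha xy)<\pi(\alpha y^2x^2)$, and so $\alpha xy<\alpha y^2x^2$.
\end{proof}

\section{Epimorphisms}\label{epis}

In this section, $\V$ is either $\LG$ or $\NV$. We show that a $\V$-epic $\ell$-subgroup satisfies the two conditions of Section~\ref{primes}.

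The proof of (T) adapts a standard device from group theory: an action is conjugated by a permutation that commutes with the given subgroup (cf.\ \cite{Lin70}, and \cite{Neu67} for varieties of groups). For groups this device alone proves surjectivity. For $\ell$-groups it can be applied only to the cosets of a prime subgroup, which is why Theorem~\ref{criterion} is needed.

\begin{lemma}\label{epicT}
If $H$ is $\V$-epic in $G\in\V$, then {\rm(T)} holds.
\end{lemma}

\begin{proof}
Let $P$ be prime and $\Omega=G/P$. Order $\Omega\times\Z$ lexicographically, with the first coordinate dominant. For $g\in G$ and $f\colon\Omega\to\Z$, define $[g,f]\in\Aut(\Omega\times\Z)$ by
\[
(\omega,m)[g,f]=(\omega g,\,m+f(\omega)).
\]
These maps form a subgroup $E$. It is an $\ell$-subgroup, since $[g,f]\jn\ut=[g\jn\ut,f']$, where $f'(\omega)$ is $f(\omega)$, $\max\{f(\omega),0\}$ or $0$ according as $\omega g>\omega$, $\omega g=\omega$ or $\omega g<\omega$. The action on the first coordinate is a homomorphism $E\to\Aut(\Omega)$. Its kernel is Abelian, and its image is a homomorphic image of $G$. Hence $E\in\V$; when $\V=\NV$, this uses Theorem~\ref{known}\,(3).

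Let $\chi\colon\Omega\to\Z$ be the characteristic function of the orbit $\{Ph\colon h\in H\}$, and let $c=[\ut,\chi]$. Define homomorphisms $\varphi,\psi\colon G\to E$ by $\varphi(g)=[g,0]$ and $\psi(g)=c^{-1}\varphi(g)c$. Explicitly,
\[
(\omega,m)\psi(g)=(\omega g,\,m-\chi(\omega)+\chi(\omega g)).
\]
As $\chi$ is $H$-invariant, $\varphi$ and $\psi$ agree on $H$, and hence on $G$. Consequently $\chi(Pg)=\chi(P)=1$ for every $g\in G$, that is, $G=PH$.
\end{proof}

\begin{lemma}\label{epicS}
If $H$ is $\V$-epic in $G\in\V$, then {\rm(S)} holds.
\end{lemma}

\begin{proof}
Let $P,Q$ be prime subgroups with $P\cap H=Q\cap H$. For $h,k\in H$, we have $Ph\leq Pk$ iff $(h\jn k)k^{-1}\in P\cap H$, and likewise for $Q$. Together with Lemma~\ref{epicT}, this shows that $Ph\mapsto Qh$ ($h\in H$) is a well-defined order-isomorphism from $G/P$ onto $G/Q$. It commutes with the action of $H$.

Let $\varphi\colon G\to\Aut(G/P)$ be the natural action, and let $\psi\colon G\to\Aut(G/P)$ be the action on $G/Q$, carried over by this isomorphism. Then $\varphi$ and $\psi$ agree on $H$, which acts transitively. Their images lie in a common member of $\V$; when $\V=\NV$, this is Proposition~\ref{common}. Therefore $\varphi=\psi$. The stabilizer of the point $P$ is $P$ under $\varphi$ and $Q$ under $\psi$, so $P=Q$.
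\end{proof}

The two lemmas and Theorem~\ref{criterion} give the answer to our main question:

\begin{theorem}\label{positive}
Every epimorphism in the variety of all $\ell$-groups is surjective. The same is true in the variety of normal-valued $\ell$-groups.
\end{theorem}

\section{Wreath products}\label{wreath}

The proof of Lemma~\ref{epicT} needs room in the variety for one more wreath product. We now show that the ES property fails whenever that room runs out. We first treat the varieties that omit $\Z\wrz$, and then reduce the general case to these.

The next lemma allows us to recognize wreath products.

\begin{lemma}\label{recognize}
Let $A$ be a nontrivial $\ell$-subgroup of an $\ell$-group $K$, and let $t\in K^+$. If $A$ is orthogonal to $A^{t^j}$ for every $j\geq1$, then $A\wrz$ embeds in $K$.
\end{lemma}

\begin{proof}
The $\ell$-subgroups $A^{t^j}$ ($j\in\Z$) are pairwise orthogonal, so they generate their direct sum $D$. Hence there is a group homomorphism $\eta\colon A\wrz\to K$ that sends $z$ to $t$ and restricts to an isomorphism of $\ell$-groups from the base onto $D$.

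For $a\in A^+$ we have $t^{-1}a\leq a\mt t^{-1}at=\ut$. Thus $a\leq t$, and so $a^{t^j}\leq t$ for all $j\in\Z$. Every element of $D^+$ is a finite join of such conjugates, and therefore $t$ is an upper bound of $D$. The bound is strict, since a nontrivial $\ell$-group has no greatest element. It follows that $dt^n\geq dt>\ut$ for all $d\in D$ and $n>0$. So $\eta$ maps the positive elements outside the base to strictly positive elements, and their inverses to strictly negative ones. Every element outside the base is of one of these two kinds. Thus $\eta$ is injective and preserves $x\mapsto x\jn\ut$.
\end{proof}

Representable $\ell$-groups are those whose minimal primes are normal; see \cite[Section~5]{BKLT16} for the extension to residuated lattices. The following lemma is a quantitative version of one consequence of this fact, the uniqueness of roots. The configuration it produces is the one found in Scrimger's $\ell$-groups \cite{Scr75}.

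\begin{lemma}\label{roots}
Let $p$ be a prime number, and let $s,t$ be distinct elements of an $\ell$-group $K$ with $s^p=t^p$. Then there exists $a>\ut$ in $K$ such that $a\mt a^{t^j}=\ut$ for $0<j<p$.
\end{lemma}

\begin{proof}
We may assume that $K$ is generated by $s$ and $t$, so that $t^p$ is central. The element $t$ is not central, for otherwise $(st^{-1})^p=\ut$ and $s=t$.

Suppose that $P$ is a prime subgroup with $P^t=P$. Then $Px\mapsto Px^t$ is an order-automorphism of the chain $K/P$ whose $p$th power is the identity. It is therefore the identity, and $x^tx^{-1}\in P$ for all $x\in K$. Since $t$ is not central, Lemma~\ref{standard}\,(2) provides a minimal prime subgroup $P$ with $P^t\neq P$. As $p$ is a prime number, $P_j=P^{t^j}$ differs from $P$ whenever $0<j<p$.

Fix such a $j$. Distinct minimal primes are incomparable, so there are positive elements $u\in P_j\setminus P$ and $v\in P\setminus P_j$. Their meet $w$ belongs to $P\cap P_j$. Hence $u_j=uw^{-1}$ and $v_j=vw^{-1}$ satisfy
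\[
u_j\notin P,\qquad v_j\notin P_j,\qquad u_j\mt v_j=\ut .
\]
Put $a=\bigwedge_{0<j<p}\big(u_j\mt v_j^{\,t^{-j}}\big)$. This is a finite meet of elements of $K^+\setminus P$, so $a>\ut$. Moreover, $a\mt a^{t^j}\leq u_j\mt v_j=\ut$ for $0<j<p$.
\end{proof}

\begin{corollary}\label{basecase}
Let $\V$ be a variety of $\ell$-groups that contains $\Z$ but not $\Z\wrz$. Then $p\Z$ is $\V$-epic in $\Z$ for all but finitely many prime numbers $p$.
\end{corollary}

\begin{proof}
Suppose not. Then, for infinitely many $p$, some $K_p\in\V$ contains distinct positive elements $s_p,t_p$ with the same $p$th power. Let $a_p$ be given by Lemma~\ref{roots}. In a nonprincipal ultraproduct $K\in\V$ of the $K_p$, the families $(a_p)$ and $(t_p)$ define elements $a>\ut$ and $t\geq\ut$ with $a\mt a^{t^j}=\ut$ for all $j\geq1$. Lemma~\ref{recognize}, applied to the $\ell$-subgroup generated by $a$, embeds $\Z\wrz$ in $K$. This is a contradiction.
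\end{proof}

For a nontrivial variety $\V$ of $\ell$-groups, let
\[
\V'=\{A\in\LG\colon A\wrz\in\V\}.
\]
This class contains the trivial $\ell$-group, since $\Z\in\V$, and it is closed under $\ell$-subgroups and homomorphic images. For a nonempty family $(A_i)$, the projections induce an embedding of $(\prod A_i)\wrz$ in $\prod(A_i\wrz)$. Hence $\V'$ is a variety.

Epimorphisms can be lifted from $\V'$ to $\V$; compare \cite{Mag02} for products of varieties of groups. Recall that $A\subseteq B$ is \emph{cofinal} if every element of $B$ lies below an element of $A$.

\begin{lemma}\label{lift}
Let $A$ be a cofinal $\V'$-epic $\ell$-subgroup of $B\in\V'$. Then $A\wrz$ is a cofinal $\V$-epic $\ell$-subgroup of $B\wrz$.
\end{lemma}

\begin{proof}
The powers of $z$ are cofinal in $B\wrz$. Let $K\in\V$, and let $\varphi,\psi\colon B\wrz\to K$ be homomorphisms that agree on $A\wrz$. Put $t=\varphi(z)=\psi(z)$, and let $K_0$ be the $\ell$-subgroup generated by $\varphi(B)\cup\psi(B)$.

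As $A$ is cofinal in $B$, the $\ell$-group $K_0$ lies in the convex $\ell$-subgroup generated by $\varphi(A)=\psi(A)$. For $j\geq1$, the $\ell$-subgroups $\varphi(A)$ and $\varphi(A)^{t^j}$ are orthogonal, and hence so are $K_0$ and $K_0^{t^j}$. By Lemma~\ref{recognize}, either $K_0$ is trivial or $K_0\wrz$ embeds in $K$. In both cases $K_0\in\V'$. Since $A$ is $\V'$-epic in $B$, the maps $\varphi$ and $\psi$ agree on $B$. They also agree on $z$, so they are equal.
\end{proof}

For a prime number $p$, define $H_{1,p}=p\Z$ and $H_{n+1,p}=H_{n,p}\wrz$. Then $H_{n,p}$ is a proper cofinal $\ell$-subgroup of $W_n$, and it is isomorphic to $W_n$.

\begin{proposition}\label{witness}
Let $\V$ be a variety of $\ell$-groups with $W_n\in\V$ and $W_{n+1}\notin\V$. Then $H_{n,p}$ is $\V$-epic in $W_n$ for all but finitely many prime numbers $p$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all varieties at once. The case $n=1$ is Corollary~\ref{basecase}. If $n>1$, then $W_{n-1}\in\V'$ and $W_n\notin\V'$. So $H_{n-1,p}$ is $\V'$-epic in $W_{n-1}$ for all but finitely many $p$, and Lemma~\ref{lift} applies.
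\end{proof}

We arrive at the classification announced in the introduction:

\begin{theorem}\label{classification}
For a nontrivial variety $\V$ of $\ell$-groups, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\V$ has the ES property.
\item[\rm(2)] $\V$ has the weak ES property.
\item[\rm(3)] Every endomorphism of a finitely generated member of $\V$ that is an epimorphism in $\V$ is surjective.
\item[\rm(4)] $\V=\NV$ or $\V=\LG$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is immediate that (1) implies (2) and that (2) implies (3).

(3) implies (4): Suppose that (4) fails. By Theorem~\ref{known}\,(2) and (4), $\V$ omits some $W_m$. It contains $W_1=\Z$, so there is $n\geq1$ with $W_n\in\V$ and $W_{n+1}\notin\V$. By Proposition~\ref{witness}, for large $p$ an isomorphism from $W_n$ onto $H_{n,p}$ is a non-surjective epimorphism $W_n\to W_n$ in $\V$. Since $W_n$ is generated by $n$ elements, (3) fails.

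(4) implies (1): This is Theorem~\ref{positive}.
\end{proof}

\section{Dominions}\label{dominions}

In the variety of groups, every subgroup equals its dominion. In view of Theorem~\ref{positive}, one might expect the same of $\LG$ and $\NV$. The example below, which is in the spirit of the counterexamples to amalgamation in \cite{Pie72}, shows that the analogy stops here.

\begin{theorem}\label{nostrong}
No nontrivial variety of $\ell$-groups has the strong ES property.
\end{theorem}

\begin{proof}
Let $\V$ be nontrivial. By Corollary~\ref{basecase}, we may assume that $\V$ contains $W_2=\Z\wrz$. Let $a$ be the positive generator of the distinguished copy of $\Z$ in the base of $W_2$. In $G=W_2\times W_2$, put
\begin{align*}
x&=(a,\ut), & s&=(z,\ut), & u&=x^s=(a^z,\ut),\\
y&=(\ut,a), & t&=(\ut,z), & v&=y^t=(\ut,a^z).
\end{align*}
The elements $x\jn y=(a,a)$, $u$ and $v$ are pairwise orthogonal. The $\ell$-subgroup $H$ that they generate thus consists of the products $(a,a)^iu^jv^k$, and $x\notin H$. We show that $x$ belongs to the $\V$-dominion of $H$.

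Let $\varphi,\psi\colon G\to K$ be homomorphisms that agree on $H$. We claim that $\varphi(x)\mt\psi(y)=\ut$. If not, Lemma~\ref{standard} provides a point $\omega$ of a $K$-chain that is moved by both $\varphi(x)$ and $\psi(y)$. The point $\alpha=\omega\varphi(s)$ is moved by $\varphi(u)=\psi(u)$. Since $u\mt t=\ut$, it is fixed by $\psi(t)$. In the same way, $\beta=\omega\psi(t)$ is moved by $\psi(v)=\varphi(v)$ and fixed by $\varphi(s)$. From $\omega\leq\alpha$ we obtain $\beta\leq\alpha\psi(t)=\alpha$, and from $\omega\leq\beta$ we obtain $\alpha\leq\beta\varphi(s)=\beta$. So the point $\alpha=\beta$ is moved by both $\varphi(u)$ and $\varphi(v)$, contrary to $u\mt v=\ut$. The claim follows.

Now $\varphi(x)\leq\varphi(x\jn y)=\psi(x)\jn\psi(y)$, so the claim and distributivity give $\varphi(x)\leq\psi(x)$. Interchanging $\varphi$ and $\psi$, we conclude that $\varphi(x)=\psi(x)$.
\end{proof}

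\section{Pseudo-MV-algebras and negative cones}\label{logic}

We now carry Theorem~\ref{classification} over to two families of algebras of logic, using known categorical equivalences.

A \emph{unital} $\ell$-group is a pair $(G,u)$, where $u\in G^+$ and the powers of $u$ are cofinal in $G$. Morphisms of unital $\ell$-groups preserve $u$. The interval $\Gamma(G,u)=[\ut,u]$ carries the structure of a pseudo-MV-algebra. By \cite{Dvu02}, the functor $\Gamma$, which acts on morphisms by restriction, is an equivalence between unital $\ell$-groups and pseudo-MV-algebras. For a variety $\V$ of $\ell$-groups, the algebras isomorphic to some $\Gamma(G,u)$ with $G\in\V$ form a variety $\V^\Gamma$ (see \cite{DH07}). The Abelian $\ell$-groups yield the MV-algebras, and $\LG$ yields all pseudo-MV-algebras.

Similarly, the negative cones $G^-=\{x\in G\colon x\leq\ut\}$ of the members of $\V$ form, up to isomorphism, a variety $\V^-$ of residuated lattices. The functor $G\mapsto G^-$ is an equivalence between $\V$ and $\V^-$ \cite{BCGJT03}.

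\begin{theorem}\label{pmv}
For a nontrivial variety $\V$ of $\ell$-groups, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\V^\Gamma$ has the ES property.
\item[\rm(2)] $\V^-$ has the ES property.
\item[\rm(3)] $\V=\NV$ or $\V=\LG$.
\end{enumerate}
In particular, epimorphisms of pseudo-MV-algebras are surjective.
\end{theorem}

\begin{proof}
Equivalences preserve and reflect epimorphisms. The two at hand also preserve and reflect surjectivity. Indeed, $G$ is generated as a group by $G^-$, and in the unital case by $[\ut,u]$. Conversely, these sets are the images of $G$ under $x\mapsto x\mt\ut$ and $x\mapsto(x\jn\ut)\mt u$. The equivalence of (2) and (3) now follows from Theorem~\ref{classification}.

Let $f\colon(H,u)\to(G,v)$ be a morphism with $H,G\in\V$. We claim that $f$ is an epimorphism in the category of unital $\ell$-groups from $\V$ iff it is an epimorphism in $\V$. Sufficiency is clear. For necessity, let $\varphi,\psi\colon G\to K$ agree on $f(H)$, where $K\in\V$. Put $w=\varphi(v)=\psi(v)$, and let $K_0$ be the convex $\ell$-subgroup generated by $w$. Then $\varphi$ and $\psi$ are morphisms into $(K_0,w)$, so they are equal.

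By the claim and Theorem~\ref{positive}, (3) implies (1). If (3) fails, then some $H_{n,p}$ is $\V$-epic in $W_n\in\V$, as in the proof of Theorem~\ref{classification}. The inclusion becomes a morphism of unital $\ell$-groups if we take the unit $p$ when $n=1$, and the unit $z$ when $n>1$. So (1) fails.
\end{proof}

A logic has the \emph{infinite Beth property} if, whenever a set of formulas implicitly defines a set of variables in terms of the remaining variables, it defines each of them explicitly. For an algebraizable logic whose equivalent algebraic semantics is a variety, this holds iff the variety has the ES property \cite{BH06}. Infinite-valued {\L}ukasiewicz logic lacks the property (see \cite{Mon06}). Theorem~\ref{pmv} shows that dropping commutativity restores it:

\begin{corollary}
Non-commutative {\L}ukasiewicz logic, the extension of the Full Lambek calculus algebraized by pseudo-MV-algebras, has the infinite Beth property.
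\end{corollary}

\section{Concluding remarks}\label{remarks}

Theorems~\ref{classification} and~\ref{nostrong} decide the weak, ordinary and strong ES properties for every variety of $\ell$-groups, but they do not describe dominions. The proof of Lemma~\ref{epicT} shows that the $\LG$-dominion of $H$ in $G$ lies in $PH$ for every prime subgroup $P$, while Theorem~\ref{nostrong} shows that it may be larger than $H$. An exact description in terms of prime subgroups would identify the partial operations that are implicitly definable in $\ell$-groups.

Theorem~\ref{pmv} covers only those varieties of pseudo-MV-algebras that arise from varieties of $\ell$-groups, and the others remain to be classified. More generally, the theory of primes used in Section~\ref{primes} is developed in \cite{BKLT16} for $\ut$-cyclic residuated lattices satisfying a prelinearity law. It would be interesting to know for which of these algebras an analogue of Theorem~\ref{criterion} holds.

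\begin{thebibliography}{BCGJT03}

\bibitem[AC81]{AC81} M. Anderson and P. Conrad, \emph{Epicomplete $\ell$-groups}, Algebra Universalis \textbf{12} (1981), 224--241.

\bibitem[AF88]{AF88} M. Anderson and T. Feil, \emph{Lattice-Ordered Groups: An Introduction}, Reidel, Dordrecht, 1988.

\bibitem[BCGJT03]{BCGJT03} P. Bahls, J. Cole, N. Galatos, P. Jipsen and C. Tsinakis, \emph{Cancellative residuated lattices}, Algebra Universalis \textbf{50} (2003), 83--106.

\bibitem[BMR17]{BMR17} G. Bezhanishvili, T. Moraschini and J. G. Raftery, \emph{Epimorphisms in varieties of residuated structures}, J. Algebra \textbf{492} (2017), 185--211.

\bibitem[BH06]{BH06} W. J. Blok and E. Hoogland, \emph{The Beth property in algebraic logic}, Studia Logica \textbf{83} (2006), 49--90.

\bibitem[BKLT16]{BKLT16} M. Botur, J. K\"uhr, L. Liu and C. Tsinakis, \emph{The Conrad Program: From $\ell$-groups to algebras of logic}, J. Algebra \textbf{450} (2016), 173--203.

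\bibitem[Cam18]{Cam18} M. Campercholi, \emph{Dominions and primitive positive functions}, J. Symb. Log. \textbf{83} (2018), 40--54.

\bibitem[Dar95]{Dar95} M. R. Darnel, \emph{Theory of Lattice-Ordered Groups}, Marcel Dekker, New York, 1995.

\bibitem[Dvu02]{Dvu02} A. Dvure\v{c}enskij, \emph{Pseudo MV-algebras are intervals in $\ell$-groups}, J. Aust. Math. Soc. \textbf{72} (2002), 427--445.

\bibitem[DH07]{DH07} A. Dvure\v{c}enskij and W. C. Holland, \emph{Top varieties of generalized MV-algebras and unital lattice-ordered groups}, Comm. Algebra \textbf{35} (2007), 3370--3390.

\bibitem[Gla81]{Gla81} A. M. W. Glass, \emph{Ordered Permutation Groups}, London Math. Soc. Lecture Note Ser. 55, Cambridge University Press, 1981.

\bibitem[GHM80]{GHM80} A. M. W. Glass, W. C. Holland and S. H. McCleary, \emph{The structure of $\ell$-group varieties}, Algebra Universalis \textbf{10} (1980), 1--20.

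\bibitem[Hol63]{Hol63} W. C. Holland, \emph{The lattice-ordered group of automorphisms of an ordered set}, Michigan Math. J. \textbf{10} (1963), 399--408.

\bibitem[Hol76]{Hol76} W. C. Holland, \emph{The largest proper variety of lattice ordered groups}, Proc. Amer. Math. Soc. \textbf{57} (1976), 25--28.

\bibitem[Isb66]{Isb66} J. R. Isbell, \emph{Epimorphisms and dominions}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, New York, 1966, 232--246.

\bibitem[KMPT83]{KMPT83} E. W. Kiss, L. M\'arki, P. Pr\"ohle and W. Tholen, \emph{Categorical algebraic properties. A compendium on amalgamation, congruence extension, epimorphisms, residual smallness, and injectivity}, Studia Sci. Math. Hungar. \textbf{18} (1983), 79--141.

\bibitem[Lin70]{Lin70} C. E. Linderholm, \emph{A group epimorphism is surjective}, Amer. Math. Monthly \textbf{77} (1970), 176--177.

\bibitem[Mag02]{Mag02} A. Magidin, \emph{Nonsurjective epimorphisms in decomposable varieties of groups}, Algebra Universalis \textbf{48} (2002), 145--150.

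\bibitem[Mar74]{Mar74} J. Martinez, \emph{Varieties of lattice-ordered groups}, Math. Z. \textbf{137} (1974), 265--284.

\bibitem[Mon06]{Mon06} F. Montagna, \emph{Interpolation and Beth's property in propositional many-valued logics: A semantic investigation}, Ann. Pure Appl. Logic \textbf{141} (2006), 148--179.

\bibitem[Neu67]{Neu67} P. M. Neumann, \emph{Splitting groups and projectives in varieties of groups}, Quart. J. Math. Oxford (2) \textbf{18} (1967), 325--332.

\bibitem[Ped75]{Ped75} F. D. Pedersen, \emph{Epimorphisms in the category of abelian $\ell$-groups}, Proc. Amer. Math. Soc. \textbf{53} (1975), 311--317.

\bibitem[Pie72]{Pie72} K. R. Pierce, \emph{Amalgamations of lattice ordered groups}, Trans. Amer. Math. Soc. \textbf{172} (1972), 249--260.

\bibitem[Rea75]{Rea75} J. A. Read, \emph{Wreath products of nonoverlapping lattice ordered groups}, Canad. Math. Bull. \textbf{17} (1975), 713--722.

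\bibitem[Scr75]{Scr75} E. B. Scrimger, \emph{A large class of small varieties of lattice-ordered groups}, Proc. Amer. Math. Soc. \textbf{51} (1975), 301--306.

\bibitem[Sto48]{Sto48} M. H. Stone, \emph{The generalized Weierstrass approximation theorem}, Math. Mag. \textbf{21} (1948), 167--184, 237--254.

\bibitem[Wol68]{Wol68} S. Wolfenstein, \emph{Valeurs normales dans un groupe r\'eticul\'e}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) \textbf{44} (1968), 337--342.

\end{thebibliography}

\end{document}
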